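\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gap}{\operatorname{gap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Tight Lov\'asz--Schrijver Integrality Gaps for Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case integrality gap of $r$ rounds of the semidefinite Lov\'asz--Schrijver hierarchy for maximum independent set on $N$-vertex graphs. For all fixed $\epsilon>0$ and $a\ge1$, the gap is $N/(\log N)^{\Theta(r)}$ when $1\le r\le(\log N)^{1/2-\epsilon}$, and it is $N/2^{\Theta(\sqrt{\log N})}$ when $\sqrt{\log N}\le r\le(\log N)^a$. The first formula also holds for the semidefinite Sherali--Adams hierarchy.

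The Lov\'asz--Schrijver hierarchy supports the conditioning argument with which Song~\cite{s26}, building on Lovett~\cite{l26}, obtained the ratio $N/2^{\Omega(\sqrt{\log N})}$. The known integrality gaps left a factor $\sqrt{\log\log N}$ in this exponent, and did not show that more than a constant number of rounds is needed. For this hierarchy, we show that Song's exponent is optimal up to a constant factor, even with polylogarithmically many rounds, and that attaining it requires $\Omega(\sqrt{\log N}/\log\log N)$ rounds. The corresponding questions for the Lasserre hierarchy remain open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G=(V,E)$ be a graph with $N$ vertices, and let $\alpha(G)$ be the largest number of pairwise nonadjacent vertices in $G$. A single vertex approximates a maximum independent set within a factor $N$. Results on this problem are therefore measured by how much they save over the ratio $N$.

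The polynomial-time algorithms of Boppana and Halld\'orsson~\cite{bh92} and Feige~\cite{f04} save factors of order $(\log N)^2$ and $(\log N)^3/(\log\log N)^2$. Saving $N^\epsilon$ is NP-hard, by results of H{\aa}stad~\cite{h99} and Zuckerman~\cite{z07}. Khot and Ponnuswami~\cite{kp06} excluded a saving of $2^{(\log N)^{3/4+\epsilon}}$, unless NP has randomized quasi-polynomial-time algorithms.

Lovett~\cite{l26} recently saved $2^{\Omega((\log N)^{1/3})}$ in quasi-polynomial time, and Song~\cite{s26} raised the saving to $2^{\Omega(\sqrt{\log N})}$. Both algorithms solve a Lasserre relaxation. Their analyses condition on one vertex at a time and use the positivity of the covariance matrix after each step. These operations are already available in the semidefinite hierarchy $\LS_+$ of Lov\'asz and Schrijver~\cite{ls91}, whose $r$-th round is a semidefinite program of size $N^{O(r)}$. We write $\LS_r(G)$ for its value, and $\gap_r(N)$ for the maximum of $\LS_r(G)/\alpha(G)$ over all $N$-vertex graphs.

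Feige~\cite{f97} proved a gap of $N/2^{O(\sqrt{\log N})}$ for the theta function, which is weaker than one round of $\LS_+$. Feige and Krauthgamer~\cite{fk03} showed that $\LS_r$ has value about $\sqrt{N/2^r}$ on random graphs. The strongest lower bound on $\gap_r(N)$ that we know in the literature is $N/2^{O(\sqrt{\log N\log\log N})}$, which follows from Tulsiani's Lasserre gaps~\cite{t09}. Song used those gaps to show that his exponent cannot be improved by more than a factor $\sqrt{\log\log N}$ through this kind of analysis. This leaves two questions. Can conditioning gain that factor? How many rounds does a given saving require?

\subsection{Our result}
\label{sec:our_result}

We answer the first question for $\LS_+$, and the second outside a narrow window.

\begin{theorem}[Informal version of Theorems~\ref{thm:lower} and~\ref{thm:upper}]
\label{thm:informal}
Fix $0<\epsilon<1/2$ and $a\ge1$. For all sufficiently large $N$,
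\[
\gap_r(N)=
\begin{cases}
N/(\log N)^{\Theta(r)},&\text{if }1\le r\le(\log N)^{1/2-\epsilon},\\[2pt]
N/2^{\Theta(\sqrt{\log N})},&\text{if }\sqrt{\log N}\le r\le(\log N)^a.
\end{cases}
\]
The implied constants depend only on $\epsilon$ and $a$.
\end{theorem}

Three of these four bounds are new. The upper bound in the second line is Song's, and we include a short proof that it holds in $\LS_+$. In the window between the two ranges, the saving lies between $2^{\Omega(r)}$ and $2^{O(r\log(2+(\log N)/r^2))}$.

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Year & Authors & Reference & Rounds & Integrality gap\\
\hline
1997 & Feige & \cite{f97} & theta function only & $\ge N/2^{O(\sqrt{\log N})}$\\
2009 & Tulsiani & \cite{t09} & $2^{\Omega(\sqrt{\log N\log\log N})}$ & $\ge N/2^{O(\sqrt{\log N\log\log N})}$\\
2026 & Lovett & \cite{l26} & $O((\log N)^{1/3})$ & $\le N/2^{\Omega((\log N)^{1/3})}$\\
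2026 & Song & \cite{s26} & $O(\sqrt{\log N})$ & $\le N/2^{\Omega(\sqrt{\log N})}$\\
2026 & This work & Theorem~\ref{thm:informal} & $r\le(\log N)^{1/2-\epsilon}$ & $=N/(\log N)^{\Theta(r)}$\\
2026 & This work & Theorem~\ref{thm:informal} & $\sqrt{\log N}\le r\le(\log N)^a$ & $=N/2^{\Theta(\sqrt{\log N})}$\\
\hline
\end{tabular}
\caption{Worst-case integrality gaps for maximum independent set. The results of Tulsiani, Lovett, and Song are stated for the Lasserre hierarchy, and ours for $\LS_+$.}
\end{table}

Thus each of the early rounds is worth a fixed power of $\log N$, and the exponent stops growing, up to a constant factor, after $\sqrt{\log N}$ rounds. For every fixed $A$, a constant number of rounds estimates $\alpha(G)$ within $N/(\log N)^A$, but no constant number of rounds saves more than a polylogarithmic factor. Proposition~\ref{prop:sa} extends the first line to the stronger semidefinite Sherali--Adams hierarchy.

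We do not improve the approximation ratio achievable in quasi-polynomial time, and our lower bounds do not cover the Lasserre hierarchy. Section~\ref{sec:limitation} lists what remains open.

\section{Technique Overview}
\label{sec:overview}

\subsection{The Method of Lovett and Song}

We recast the argument of~\cite{l26,s26} in terms of one potential function.

\paragraph{Step 1: Condition.}
A feasible point $y$ comes with joint marginals $Y_{uv}$. Conditioning on $v$ multiplies $y_u$ by $\kappa(u,v):=Y_{uv}/(y_uy_v)$. The matrix $\kappa$ vanishes on edges, and $\kappa-J$ is positive semidefinite, where $J$ is the all-ones matrix.

\paragraph{Step 2: Gain a constant factor.}
If edges have density $2^{-h}$, Schur positivity forces the $\ell$-norm of $\kappa$ to be at least $\sqrt2$ for some $\ell=O(h)$. Hence some conditioning multiplies the $\ell$-norm of $y$ by $\sqrt2$.

\paragraph{Step 3: Iterate.}
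Marginals that start at $2^{-t}$ allow only $O(t)$ such steps. The weights $y_u^\ell$ remain spread over at least $2^{-t\ell}N$ vertices, so one can take $t$ and $h$ of order $\sqrt{\log N}$.

\subsection{Our Techniques}

Steps 1--3 construct the gap instances. Step 4 strengthens the gain above.

\paragraph{Step 1: Choose a geometry that looks random on small sets.}
The vertices are $N$ random sign vectors in dimension $2^{\Theta(h)}$. Two are adjacent when their inner product has one prescribed value, $\sqrt h$ standard deviations below zero. This is a random sample of a Frankl--R\"odl graph~\cite{fr87}. Related geometric graphs underlie the gaps in~\cite{f97,fls04,gmpt10}. Our dimension is large enough for the inner products within a small set to have nearly Gaussian joint tails. The independence number is $2^{O(h)}$.

\paragraph{Step 2: Use one flat kernel in every round.}
Scale the inner product $g$ so that edges have $g=-1$, and put $\kappa:=(1+g^s)^2$ for a large odd constant $s$. After conditioning on a set $S$, the marginal of $v$ is proportional to $\prod_{u\in S}\kappa(u,v)$. Since $\kappa$ is flat at zero, polylogarithmically many typical factors change this product only by a constant.

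\paragraph{Step 3: Decide endangered vertices early.}
A vertex that is unusually correlated with many members of $S$ could still acquire a large marginal. We prevent this by writing the current point as a convex combination of points on which that vertex is integral. This uses no round. The device is the closure operation from proof-complexity lower bounds~\cite{bghmp06,aat05}. A weighted sparsity estimate keeps the closure small and bounds the growth of each marginal by $2^{O((\log N)/h)}$. Taking $h\approx\sqrt{\log N}$ balances this loss against the independence number.

\paragraph{Step 4: Gain a power of $\log N$ in one round.}
We show that a gain of $L$ is available at a moment of order $L^{O(1)}h^{1+\epsilon}$. After centering the vectors of $\kappa$ on a suitable distribution, all mild reweightings have small mean. A symmetrization inequality, in the spirit of Welch's bound~\cite{w74}, compares the moments of their Gram matrix with those of a random signed submatrix. We bound the latter by adding one entry at a time, as in the sifting argument of Kelley, Lovett, and Meka~\cite{klm24}. If the high moments of $\kappa$ were bounded, the lower moments would then be too small to accommodate the edges.

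\section{Preliminaries}
\label{sec:preliminaries}

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and $\circ$ for the entrywise product. For a distribution $\pi$ on vertices and a matrix $M$, let
\[
d(\pi):=\Pr_{u,v\sim\pi}[uv\in E],\qquad \|M\|_{k,\pi}:=\bigl(\E_{u,v\sim\pi}|M(u,v)|^k\bigr)^{1/k},
\]
where $u$ and $v$ are independent. Inequalities between vectors or distributions are coordinatewise. For a convex set $P$, let $\widehat P:=\{\lambda(1,y):\lambda\ge0,\ y\in P\}$.

\begin{definition}[The hierarchy $\LS_+$~\cite{ls91}]
\label{def:ls}
Let $P_0:=\{y\in[0,1]^V:y_u+y_v\le1\text{ for all }uv\in E\}$. For $r\ge1$, a vector $y$ lies in $P_r$ if there is a positive semidefinite matrix $Y$, indexed by $\{0\}\cup V$, such that
\begin{enumerate}[label=(\alph*)]
\item $Y_{00}=1$ and $Y_{0v}=Y_{vv}=y_v$ for all $v\in V$;
\item $Ye_v$ and $Y(e_0-e_v)$ lie in $\widehat{P_{r-1}}$ for all $v\in V$.
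\end{enumerate}
We put $\LS_r(G):=\max\{\sum_vy_v:y\in P_r\}$.
\end{definition}

These sets are nested and closed under decreasing coordinates.

\begin{lemma}[Basic properties]
\label{lem:basic}
Each $P_r$ is convex, and $P_{r+1}\subseteq P_r$. If $y\in P_r$ and $0\le y'\le y$, then $y'\in P_r$.
\end{lemma}

\begin{proof}
Convexity follows by induction. The inclusion follows from $(1,y)=Ye_v+Y(e_0-e_v)$. By convexity, it suffices to prove the last claim when $y'$ is obtained by setting one coordinate $u$ to zero. This is clear for $r=0$. For $r\ge1$, replace row and column $u$ of $Y$ by zeros. The matrix stays positive semidefinite. Each vector in Definition~\ref{def:ls}-(b) is now either zero or a vector of $\widehat{P_{r-1}}$ with coordinate $u$ set to zero, so the induction hypothesis applies.
\end{proof}

Moments of a Gram matrix are inner products of averaged tensor powers.

\begin{lemma}[Moments of Gram matrices]
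\label{lem:tensor}
Let $M(u,v)=\langle x_u,x_v\rangle$, let $\pi,\pi'$ be distributions, and let $k\ge1$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item $\E_{u,v\sim\pi}M(u,v)^k\ge0$.
\item If $k$ is even, then $\E_{u\sim\pi,v\sim\pi'}M(u,v)^k\le\|M\|_{k,\pi}^{k/2}\|M\|_{k,\pi'}^{k/2}$.
\item If $k$ is even, applying one orthogonal projection to all $x_u$ does not increase $\|M\|_{k,\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E_{u\sim\pi,v\sim\pi'}M(u,v)^k=\langle\E_\pi x_u^{\otimes k},\E_{\pi'}x_v^{\otimes k}\rangle$. This gives (a), and Cauchy--Schwarz gives (b). Part (c) holds because a tensor power of an orthogonal projection is an orthogonal projection.
\end{proof}

A small independence number forces every well-spread distribution to contain edges.

\begin{lemma}[Motzkin and Straus~\cite{ms65}]
\label{lem:ms}
Every distribution $\pi$ on $V$ satisfies $d(\pi)+\sum_v\pi(v)^2\ge1/\alpha(G)$.
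\end{lemma}

\section{Proof of the lower bound}
\label{sec:lower}

Section~\ref{sec:graph} defines a random graph and bounds its independence number. Section~\ref{sec:sparsity} shows that small sets contain few large correlations. Section~\ref{sec:one_round} constructs the matrices for one round, and Section~\ref{sec:closure} iterates the construction. Section~\ref{sec:sa} treats the Sherali--Adams hierarchy.

Fix $a\ge1$, let $N$ be sufficiently large in terms of $a$, and let $1\le r\le(\log N)^a$. Implied constants in this section may depend on $a$. Put
\[
f:=\min\{r,\sqrt{\log N}\}\cdot\log\Bigl(2+\frac{\log N}{r^2}\Bigr),\quad
h:=\lceil f+\log\log N\rceil,\quad R:=3r,\quad n:=2^{12h}+1.
\]
Distinguishing whether $r\le(\log N)^{1/4}$ shows that $f\ge\frac12\log\log N$. Consequently,
\begin{equation}
\label{eq:parameters}
h=O(f),\qquad \log N\le2^h,\qquad h\ge\min\{r,\sqrt{\log N}\},\qquad R\le3h^{2a}.
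\end{equation}
In particular, $h\to\infty$ as $N\to\infty$, uniformly in $r$.

\subsection{The graph and its independence number}
\label{sec:graph}

Let $\Omega\subseteq\{\pm1\}^n$ consist of the vectors with an even number of negative coordinates. Let $\Delta$ be the least even integer with $\Delta\ge(n+\sqrt{hn})/2$, and put $X:=2\Delta-n$. Then $\sqrt{hn}\le X\le\sqrt{hn}+4$. Call $w,w'\in\Omega$ adjacent if $\langle w,w'\rangle=-X$, that is, if their Hamming distance is $\Delta$. Choose $w_v\in\Omega$ independently and uniformly for $v\in V:=[N]$. In $G$, join $u$ and $v$ when $w_u$ and $w_v$ are adjacent.

The probability $q$ of an edge satisfies
\begin{equation}
\label{eq:q}
q=2^{1-n}\binom n\Delta\ge\frac{2^{1-X^2/n}}{\sqrt{2n}}\ge\frac{2^{-h}}{\sqrt{2n}}.
\end{equation}
The second step uses $\binom n\Delta\ge2^{nH(\Delta/n)}/\sqrt{2n}$ and $H((1+x)/2)\ge1-x^2$, where $H$ is the binary entropy. The third step uses $X^2/n\le h+1$.

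\begin{lemma}[Mixing]
\label{lem:mixing}
If $A,B\subseteq\Omega$ have density at least $N^{-4}$ in $\Omega$, then at least a $q/2$ fraction of the pairs in $A\times B$ are adjacent.
\end{lemma}

\begin{proof}
Since $n$ is odd, the characters of the group $\Omega$ are $\chi_I(w)=\prod_{i\in I}w_i$ with $|I|<n/2$. Let $\widehat A(I)$ and $\widehat B(I)$ be the averages of $\chi_I$ over $A$ and $B$. Let $\lambda_I$ be its average over the vectors with exactly $\Delta$ negative coordinates. The fraction of adjacent pairs equals
\[
q\sum_{|I|<n/2}\lambda_I\widehat A(I)\widehat B(I),
\]
and $I=\emptyset$ contributes $1$ to the sum. Parseval's identity gives $\sum_I\lambda_I^2=1/q$. Since $\lambda_I$ depends only on $|I|$, we get $\lambda_I^2\le1/\bigl(q\binom n{|I|}\bigr)$.

Put $b:=\lceil\ln(2N^4)\rceil\le2^{h+2}$, so that $A$ has density at least $e^{-b}$ in $\{\pm1\}^n$. The hypercontractive inequality~\cite[Chapter~9]{o14} states that $\sum_I\rho^{|I|}\widehat F(I)^2\le\|F\|_{1+\rho}^2$ for $F:\{\pm1\}^n\to\R$ and $0\le\rho\le1$. Apply it with $\rho=1/b$ to the indicator of $A$, scaled to have mean $1$. Together with Parseval's identity, this gives
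\[
\sum_Ib^{-|I|}\widehat A(I)^2\le e^2,\qquad\sum_I\widehat A(I)^2\le e^b.
\]
The same bounds hold for $B$. For $1\le|I|\le b$, the estimate $\binom nk\ge(n/k)^k$ gives $|\lambda_I|b^{|I|}\le(b^3/(qn))^{1/2}$. For $b<|I|<n/2$, it gives $|\lambda_I|e^b\le(e^2b/(qn))^{1/2}$. Hence
\[
\sum_{0<|I|<n/2}|\lambda_I\widehat A(I)\widehat B(I)|\le(e^2+e)\Bigl(\frac{b^3}{qn}\Bigr)^{1/2}\le(e^2+e)2^{4-h}\le\frac12.
\]
The first step applies Cauchy--Schwarz in each of the two ranges. The second step uses Eq.~\eqref{eq:q} and $n\ge2^{12h}$, and the third step holds for large $h$.
\end{proof}

We pass to the sample by counting independent sequences, following the method of Kleitman and Winston~\cite{kw82}.

\begin{lemma}[Independence number]
\label{lem:alpha}
With probability $1-o(1)$, we have $\alpha(G)\le2^{O(h)}$.
\end{lemma}

\begin{proof}
Put $m:=\lceil8q^{-1}\ln N\rceil+1=2^{O(h)}$. Fix $2m$ distinct vertices and reveal their vectors $w_1,\ldots,w_{2m}$ in order. Let $A_i$ be the set of vectors in $\Omega$ adjacent to none of $w_1,\ldots,w_{i-1}$. If $A_i$ has density less than $N^{-4}$, let $B_i:=A_i$. Otherwise, let $B_i$ be the set of vectors with fewer than $q|A_i|/2$ neighbors in $A_i$. By Lemma~\ref{lem:mixing}, $B_i$ has density less than $N^{-4}$ in both cases.

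Suppose that the $2m$ vertices are independent, so that $w_i\in A_i$ for all $i$. Whenever $w_i\notin B_i$, the set $A_i$ has density at least $N^{-4}$ and $|A_{i+1}|\le(1-q/2)|A_i|$. This can happen at most $m$ times. Thus $w_i\in B_i$ for at least $m$ indices, an event of probability at most $2^{2m}N^{-4m}$. A union bound over the vertices gives $\Pr[\alpha(G)\ge2m]\le(2/N)^{2m}$.
\end{proof}

\subsection{Sparsity of large correlations}
\label{sec:sparsity}

For distinct $u,v\in V$, define
\[
\xi_{uv}:=\frac{\langle w_u,w_v\rangle}{\sqrt n},\qquad\omega(u,v):=\xi_{uv}^2\cdot\mathbf1[\xi_{uv}^2>\sqrt h],\qquad\tau:=200\ln N.
\]
The next lemma says that the weights $\omega$ have average degree at most $\tau$ on every small set.

\begin{lemma}[Sparsity]
\label{lem:sparsity}
With probability $1-o(1)$, every $Z\subseteq V$ with $|Z|\le R$ satisfies
\begin{equation}
\label{eq:sparsity}
\sum_{\{u,v\}\in\binom Z2}\omega(u,v)\le\tau|Z|/2.
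\end{equation}
\end{lemma}

\begin{proof}
Fix $Z$ of size $z\le R$ and a nonempty $F\subseteq\binom Z2$. Define $x>0$ by $4x^2:=50z\ln N+|F|\sqrt h/2$. By Eq.~\eqref{eq:parameters}, $Rx\le\sqrt n$.

First let the vectors be uniform on the whole cube. For a unit vector $\theta\in\R^F$, the quantity $\sqrt n\sum_F\theta_{uv}\xi_{uv}$ is a sum of $n$ independent variables, one for each coordinate. Each has mean $0$, variance $1$, and absolute value at most $R$. Bernstein's inequality gives
\[
\Pr\Bigl[\sum_F\theta_{uv}\xi_{uv}\ge x\Bigr]\le\exp\Bigl(-\frac{x^2/2}{1+Rx/(3\sqrt n)}\Bigr)\le e^{-x^2/3}.
\]
The unit sphere of $\R^F$ has a $1/2$-net of size at most $5^{|F|}$. Conditioning the $z$ vectors to lie in $\Omega$ multiplies probabilities by at most $2^z$. Therefore
\[
\Pr\Bigl[\sum_F\xi_{uv}^2\ge4x^2\Bigr]\le2^z5^{|F|}e^{-x^2/3}\le(2N^{-4})^z\bigl(5e^{-\sqrt h/24}\bigr)^{|F|}.
\]

If Eq.~\eqref{eq:sparsity} fails for $Z$, let $F$ be the set of its pairs with $\omega>0$. Then $\sum_F\xi_{uv}^2$ exceeds both $100z\ln N$ and $|F|\sqrt h$, so it exceeds $4x^2$. Summing over $F$ and $Z$ bounds the failure probability by
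\[
\exp\bigl(5R^2e^{-\sqrt h/24}\bigr)\sum_{z\ge1}(2N^{-3})^z,
\]
which is $o(1)$ because $R\le3h^{2a}$.
\end{proof}

For the rest of this section, fix vectors for which the conclusions of Lemmas~\ref{lem:alpha} and~\ref{lem:sparsity} hold.

\subsection{One round of conditioning}
\label{sec:one_round}

Let $s$ be the least odd integer with $s\ge8a+4$. Define
\[
g(u,v):=\frac{\langle w_u,w_v\rangle}X,\qquad\kappa(u,v):=\bigl(1+g(u,v)^s\bigr)^2,\qquad\Lambda:=\bigl(1+(n/X)^s\bigr)^2.
\]
Then $0\le\kappa(u,v)\le\Lambda=\kappa(u,u)$, and $\Lambda=2^{O(h)}$. The matrix $\kappa$ vanishes on edges. Moreover, $\kappa-J=2g^{\circ s}+g^{\circ2s}\succeq0$ by the Schur product theorem.

The \emph{load} of a vertex $v\notin D$ from a set $D$ is $\sum_{u\in D}\omega(u,v)$. We call $D$ \emph{closed} if all such loads are at most $\tau$, and \emph{tame} if they are all at most $3\tau$.

\begin{lemma}[Bounded products]
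\label{lem:products}
There is a number $1\le\Gamma\le2^{O(f)}$ such that $\prod_{u\in S}\kappa(u,v)\le\Gamma$ whenever $D$ is tame, $|D|\le R$, $S\subseteq D$, and $v\notin D$.
\end{lemma}

\begin{proof}
We have $g(u,v)^2\le\xi_{uv}^2/h$. If $\omega(u,v)=0$, then $|g(u,v)|^s\le h^{-s/4}\le1/R$, so $\kappa(u,v)\le e^{2/R}$. Otherwise, the inequality $1+|g|^s\le(1+g^2)^{s/2}$ gives $\kappa(u,v)\le(1+\omega(u,v)/h)^s$. Hence
\[
\prod_{u\in S}\kappa(u,v)\le e^2\prod_{u\in D}\Bigl(1+\frac{\omega(u,v)}h\Bigr)^s\le e^2\Bigl(1+\frac{3\tau}{hR}\Bigr)^{sR}=:\Gamma.
\]
The first step combines the two cases. The second step pads the product to $R$ factors and applies the arithmetic--geometric mean inequality.

If $r\le\sqrt{\log N}$, then $hR\ge r^2$, and $\log\Gamma=O(f)$. If $r>\sqrt{\log N}$, then $h\ge\sqrt{\log N}$, and $\ln\Gamma\le2+3s\tau/h=O(f)$.
\end{proof}

Put $p:=1/(4R\Lambda\Gamma)=2^{-O(f)}$. For $D\subseteq V$ and an independent set $S\subseteq D$, define
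\[
y^{S,D}_v:=
\begin{cases}
\mathbf1[v\in S],&\text{if }v\in D,\\
p\,(1-1/R)^{-|D|}\prod_{u\in S}\kappa(u,v),&\text{if }v\notin D.
\end{cases}
\]
We say that $D$ is \emph{$k$-good} if $y^{S,D}\in P_k$ for every independent $S\subseteq D$. In the next lemma, part (b) lets us decide a vertex of our choice for free, and part (c) supplies one round.

\begin{lemma}[Splitting]
\label{lem:splitting}
Let $D$ be tame with $|D|<R$.
\begin{enumerate}[label=(\alph*)]
\item $D$ is $0$-good.
\item If $D\cup\{v\}$ is $k$-good for some $v\notin D$, then $D$ is $k$-good.
\item If $D\cup\{v\}$ is $k$-good for every $v\notin D$, then $D$ is $(k+1)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$, and write $y:=y^{S,D}$ and $U:=V\setminus D$. The set $U$ is nonempty. Since $(1-1/R)^{-R}\le4$, Lemma~\ref{lem:products} gives
\begin{equation}
\label{eq:small_marginals}
0\le y_v\le\frac1{R\Lambda}\qquad(v\in U).
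\end{equation}
Also, $y_v=0$ whenever $v$ has a neighbor in $S$. These two facts prove (a).

Define $Y$ by Definition~\ref{def:ls}-(a) and, for distinct $u,v\in V$, by
\[
Y_{uv}:=\begin{cases}y_uy_v\kappa(u,v),&\text{if }u,v\in U,\\y_uy_v,&\text{otherwise}.\end{cases}
\]
The Schur complement $(Y_{uv}-y_uy_v)_{u,v\in V}$ vanishes on the rows in $D$. On $U\times U$, its entries are
\[
y_uy_v(\kappa(u,v)-1)+\mathbf1[u=v]\,y_v(1-\Lambda y_v).
\]
The first term is positive semidefinite because $\kappa\succeq J$, and the second by Eq.~\eqref{eq:small_marginals}. Thus $Y\succeq0$.

Let $v\in U$. We can write $Ye_v=y_v(1,y')$ and $Y(e_0-e_v)=(1-y_v)(1,y'')$. Here $y'$ and $y''$ agree with $y$ on $D$, we have $y'_v=1$ and $y''_v=0$, and
\[
y'_u=y_u\kappa(u,v),\qquad y''_u=y_u\frac{1-y_v\kappa(u,v)}{1-y_v}\qquad(u\in U\setminus\{v\}).
\]
If $y_v>0$, then $S\cup\{v\}$ is independent and $0\le y'\le y^{S\cup\{v\},D\cup\{v\}}$. Eq.~\eqref{eq:small_marginals} gives $0\le y''\le y^{S,D\cup\{v\}}$.

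Suppose that $D\cup\{v\}$ is $k$-good. By Lemma~\ref{lem:basic}, both $Ye_v$ and $Y(e_0-e_v)$ lie in $\widehat{P_k}$. So does their sum $(1,y)$, which proves (b). For $v\in D$, both vectors are nonnegative multiples of $(1,y)$. Under the hypothesis of (c), the matrix $Y$ therefore certifies that $y\in P_{k+1}$.
\end{proof}

\subsection{Completing the proof of the lower bound}
\label{sec:closure}

After each round, we enlarge the decided set until it is closed again.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}, lower bounds]
\label{thm:lower}
For every $a\ge1$ there is a constant $C$ such that the following holds for all sufficiently large $N$ and all integers $1\le r\le(\log N)^a$. Let $f:=\min\{r,\sqrt{\log N}\}\log(2+(\log N)/r^2)$. Some graph $G$ on $N$ vertices satisfies
\[
\LS_r(G)\ge2^{-Cf}N\qquad\text{and}\qquad\alpha(G)\le2^{Cf}.
\]
In particular, $\gap_r(N)\ge N/2^{2Cf}$.
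\end{theorem}

\begin{proof}
Call a set \emph{$i$-generated} if it can be listed so that all but at most $i$ of its elements have load greater than $\tau$ from their predecessors. For $i\le r$, such a set has at most $2i$ elements. Otherwise, its first $2i+1\le R$ elements would span weight greater than $(i+1)\tau$, contrary to Eq.~\eqref{eq:sparsity}.

We prove by downward induction on $i\in\{0,\ldots,r\}$ that every closed $i$-generated set $D$ is $(r-i)$-good.

\emph{Base case.} For $i=r$, this is Lemma~\ref{lem:splitting}-(a).

\emph{Inductive step.} Let $i<r$ and $v\notin D$. Starting from $D\cup\{v\}$, append vertices of load greater than $\tau$ until none remains. The resulting set $D'$ is closed and $(i+1)$-generated. Hence $|D'|\le2r<R$, and $D'$ is $(r-i-1)$-good.

By Eq.~\eqref{eq:sparsity}, every nonempty subset of $D'$ contains a vertex whose load from the rest of that subset is at most $\tau$. Placing such a vertex last and repeating, we order $D'\setminus(D\cup\{v\})$ as $u_1,\ldots,u_m$ so that each $u_j$ has load at most $\tau$ from $\{u_1,\ldots,u_{j-1}\}$. Put $D_j:=D\cup\{v,u_1,\ldots,u_j\}$ for $0\le j\le m$.

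Every $D_j$ is tame. A vertex outside $D'$ has load at most $\tau$ from $D_j$, since $D'$ is closed. A vertex of $D'\setminus D_j$ has load at most $\tau$ from each of three sets: from $D$ because $D$ is closed, from $\{v\}$ by Eq.~\eqref{eq:sparsity} applied to a pair, and from $\{u_1,\ldots,u_j\}$ by the choice of order.

Applying Lemma~\ref{lem:splitting}-(b) for $j=m-1,\ldots,0$ shows that $D_0=D\cup\{v\}$ is $(r-i-1)$-good. Since $v$ was arbitrary, Lemma~\ref{lem:splitting}-(c) shows that $D$ is $(r-i)$-good.

\emph{Conclusion.} The empty set is closed and $0$-generated. Thus the constant vector $p$ lies in $P_r$, and $\LS_r(G)\ge pN=2^{-O(f)}N$. Lemma~\ref{lem:alpha} and Eq.~\eqref{eq:parameters} give $\alpha(G)\le2^{O(f)}$.
\end{proof}

\subsection{The semidefinite Sherali--Adams hierarchy}
\label{sec:sa}

A level-$r$ solution of this hierarchy is a function $\mu$ on vertex sets of size at most $r+2$, with $\mu(\emptyset)=1$, that vanishes on sets containing an edge. Write $\mu(S;T):=\sum_{T'\subseteq T}(-1)^{|T'|}\mu(S\cup T')$. For disjoint $S$ and $T$, one requires $\mu(S;T)\ge0$ when $|S|+|T|\le r+2$, and
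\begin{equation}
\label{eq:sa_matrix}
\bigl(\mu(S\cup I\cup I';T)\bigr)_{|I|,|I'|\le1}\succeq0\qquad\text{when }|S|+|T|\le r.
\end{equation}
These conditional matrices certify that the singleton values lie in $P_r$. Upper bounds on $\gap_r$ therefore apply to this hierarchy as well.

\begin{proposition}
\label{prop:sa}
The graph $G$ has a level-$r$ solution with $\sum_v\mu(\{v\})\ge N/(\log N)^{O(r)}$, while $\alpha(G)\le(\log N)^{O(r)}$.
\end{proposition}

\begin{proof}
Note that $h=O(r\log\log N)$, which gives the bound on $\alpha(G)$. Add an index $0$ with $w_0:=0$, and let $\Theta(u,v):=\langle w_u,w_v\rangle/n$. In this proof we use the kernel
\[
\kappa(u,v):=\frac{(1+n\Theta(u,v)/X)^2}{1-\Theta(u,v)/4}=\sum_{j\ge0}c_j\Theta(u,v)^j.
\]
It is nonnegative and vanishes on edges. Its coefficients satisfy $4^{-j}\le c_j\le A4^{-j}$, where $A:=(1+4n/X)^2=2^{O(h)}$. By Eq.~\eqref{eq:sparsity} for pairs, its off-diagonal entries are at most some $\kappa_*=O(\log N)$ with $\kappa_*\ge1$.

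Fix $z\in V$, and let $\psi_z(u):=\kappa(z,u)$ and $\phi_j(u):=\Theta(z,u)^j$. Since $w_z/\sqrt n$ is a unit vector, $\phi_j\phi_j^\top\preceq\Theta^{\circ j}$. Comparing coefficients gives $\Theta^{\circ j}\circ\kappa\preceq A4^j\kappa$. Therefore
\begin{equation}
\label{eq:multiplier}
\psi_z\psi_z^\top\circ\kappa\preceq\Bigl(\sum_jc_j2^j\Bigr)\sum_jc_j2^{-j}\,\phi_j\phi_j^\top\circ\kappa\preceq4A^3\kappa.
\end{equation}
The first step is Cauchy--Schwarz for $\psi_z=\sum_jc_j\phi_j$. The second step uses the two preceding bounds and $\sum_jc_j2^j\le2A$.

Put $\delta:=1/(16A^3(r+2))$, $p:=\delta\kappa_*^{-(r+1)}$, and $\mu(S):=p^{|S|}\prod_{\{u,v\}\in\binom S2}\kappa(u,v)$. Then $p\ge(\log N)^{-O(r)}$, and adding a vertex multiplies $\mu$ by at most $\delta$. Since $(1+4A^3\delta)^{r+2}\le3/2$, we have $\mu(S;T)\ge\mu(S)/2$.

It remains to check Eq.~\eqref{eq:sa_matrix}. Its rows in $T$ vanish, and its rows in $S$ repeat the row of $\emptyset$, which we index by $0$. On the remaining indices, put $\pi_0:=1$ and $\pi_u:=p\prod_{z\in S}\kappa(z,u)$. Let $\psi_{T'}$ be the entrywise product of the $\psi_z$ with $z\in T'$, and define
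\[
W:=\pi\pi^\top\circ\sum_{T'\subseteq T}(-1)^{|T'|}\mu(S\cup T')\,\psi_{T'}\psi_{T'}^\top\circ\kappa.
\]
Applying Eq.~\eqref{eq:multiplier} repeatedly gives $0\preceq W\preceq\frac32\mu(S)\,\pi\pi^\top\circ\kappa$. The required matrix agrees with $W$ except at the diagonal entries $u\ne0$. There,
\[
\mu(S\cup\{u\};T)\ge\tfrac12\mu(S)\pi_u\ge\tfrac32\mu(S)\pi_u^2\kappa(u,u)\ge W(u,u).
\]
The second step uses $\pi_u\le\delta$ and $\kappa(u,u)\le4A/3$. Hence the matrix is positive semidefinite.
\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

Section~\ref{sec:potential} reduces the problem to a lower bound on one moment of $\kappa$. Sections~\ref{sec:centering} and~\ref{sec:symmetrization} develop two tools, and Section~\ref{sec:large_gain} combines them to obtain a large gain from a single round. Section~\ref{sec:complete_upper} chooses the parameters.

\subsection{The gain from one round}
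\label{sec:potential}

Call a symmetric matrix $\kappa$ on a set $U\subseteq V$ \emph{admissible} if it is nonnegative, vanishes on edges, and satisfies $\kappa\succeq J$. For $y\in[0,1]^V$, write $\|y\|_\ell:=(N^{-1}\sum_vy_v^\ell)^{1/\ell}$.

\begin{lemma}[Conditioning]
\label{lem:conditioning}
Let $k,\ell\ge1$ be integers, and let $y\in P_k$ be nonzero. Let $\mu$ be the distribution proportional to $y_u^\ell$ on the support $U$ of $y$. There are an admissible $\kappa$ on $U$ and a point $y'\in P_{k-1}$ with $\|y'\|_\ell\ge\|\kappa\|_{\ell,\mu}\|y\|_\ell$.
\end{lemma}

\begin{proof}
Take $Y$ from Definition~\ref{def:ls}, and put $\kappa(u,v):=Y_{uv}/(y_uy_v)$. The Schur complement of $Y$ shows that $\kappa\succeq J$. For $v\in U$, the vector $y^{(v)}:=(Y_{uv}/y_v)_{u\in V}$ lies in $P_{k-1}\subseteq P_0$ and has $y^{(v)}_v=1$. It is thus nonnegative and vanishes on the neighbors of $v$, so $\kappa$ is admissible. Finally,
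\[
\E_{v\sim\mu}\|y^{(v)}\|_\ell^\ell\ge\frac1N\sum_{u\in U}y_u^\ell\,\E_{v\sim\mu}\kappa(u,v)^\ell=\|y\|_\ell^\ell\|\kappa\|_{\ell,\mu}^\ell.
\]
The first step uses $y^{(v)}_u=y_u\kappa(u,v)$, and the second step uses the definition of $\mu$. Some $y^{(v)}$ is at least as good as this average.
\end{proof}

The following is our form of the increment used in~\cite{l26,s26}.

\begin{lemma}[Constant gain]
\label{lem:constant_gain}
If $\kappa$ is admissible, $d(\mu)\ge2^{-h}$, and $\ell\ge2h+2$ is an integer, then $\|\kappa\|_{\ell,\mu}\ge\sqrt2$.
\end{lemma}

\begin{proof}
The matrix $M:=\kappa-J$ is positive semidefinite and equals $-1$ on edges. Hence
\[
\E\kappa(u,v)^\ell=\sum_{i=0}^\ell\binom\ell i\E M(u,v)^i\ge2^{\ell-1}2^{-h}\ge2^{\ell/2}.
\]
The second step discards the odd terms by Lemma~\ref{lem:tensor}-(a), and keeps only the edges in the even terms.
\end{proof}

\subsection{Centering}
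\label{sec:centering}

If a high moment of $\kappa$ is bounded, we can pass to a distribution whose mean vector barely moves under reweighting.

\begin{lemma}[Centering]
\label{lem:centering}
Let $\kappa$ be admissible on the support of $\mu$. Let $L\ge2$ and $0<\theta\le1/4$, and let $\ell\ge2L/\theta$ be even. Suppose that $\|\kappa\|_{\ell,\mu}\le L$. Then there are a distribution $\nu\le e^\ell\mu$ and vectors $x_u$ on its support, with Gram matrix $M$, such that
\begin{enumerate}[label=(\alph*)]
\item $M(u,v)\le-1/2$ whenever $uv\in E$;
\item $\|M\|_{\ell,\nu}\le L^2$;
\item $\E_\nu x_u=0$, and $\|\E_\pi x_u\|^2\le6\theta b$ for all $1\le b\le1/(2\theta)$ and all distributions $\pi\le e^b\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa(u,v)=\langle z_u,z_v\rangle$. For a distribution $\pi$, let $z(\pi):=\E_\pi z_u$ and $D(\pi):=\max_u\pi(u)/\mu(u)$. Since $\kappa\succeq J$, we always have $\|z(\pi)\|\ge1$. Choose $\nu$ to maximize $\|z(\nu)\|D(\nu)^{-\theta}$, and abbreviate $z:=z(\nu)$ and $D:=D(\nu)$. Then
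\[
D^{2\theta}\le\|z\|^2\le\|\kappa\|_{\ell,\nu}\le D^{2/\ell}L\le D^\theta L.
\]
The first step compares $\nu$ with $\mu$, the second step is Jensen's inequality, the third step uses $\nu\le D\mu$, and the fourth step uses $2/\ell\le\theta$. Thus $D^\theta\le L$. It follows that $D\le e^\ell$ and $\|\kappa\|_{\ell,\nu}\le L^2$. Maximality also gives
\begin{equation}
\label{eq:maximality}
\|z(\pi)\|\le t^\theta\|z\|\qquad\text{whenever }\pi\le t\nu.
\end{equation}

Put $c_u:=\langle z_u,z\rangle/\|z\|^2$. We claim that $c_u\ge1-\theta$ when $\delta:=\nu(u)>0$. This is clear if $\delta=1$. Otherwise, let $\pi$ be $\nu$ conditioned on avoiding $u$. Then
\[
1-\delta c_u=(1-\delta)\frac{\langle z(\pi),z\rangle}{\|z\|^2}\le(1-\delta)^{1-\theta}\le1-(1-\theta)\delta.
\]
The second step uses Eq.~\eqref{eq:maximality} with $t=1/(1-\delta)$, and the third step uses concavity. This proves the claim.

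Let $x_u:=(z_u-c_uz)/\|z\|$, so that $M(u,v)=\kappa(u,v)/\|z\|^2-c_uc_v$. On an edge, this is at most $-(3/4)^2$, giving (a). Part (b) follows from Lemma~\ref{lem:tensor}-(c) and $\|z\|\ge1$. We have $\E_\nu x_u=0$ because $\E_\nu c_u=1$. Finally, for $\pi\le e^b\nu$,
\[
\|\E_\pi x_u\|^2=\frac{\|z(\pi)\|^2}{\|z\|^2}-(\E_\pi c_u)^2\le e^{2\theta b}-(1-\theta)^2\le6\theta b.
\]
The second step uses Eq.~\eqref{eq:maximality} and the claim. The third step uses $2\theta b\le1$ and $b\ge1$.
\end{proof}

\subsection{Symmetrization}
\label{sec:symmetrization}

The next inequality bounds a moment of a Gram matrix by a higher moment and a random signed average. It does not depend on the dimension or on the lengths of the vectors.

\begin{lemma}[Symmetrization]
\label{lem:symmetrization}
Let $M(u,v)=\langle x_u,x_v\rangle$. Let $k\ge2$ be even, let $j\ge1$ be an integer, and put $m:=jk$. Choose $u_1,\ldots,u_j,v_1,\ldots,v_j\sim\pi$ and uniform signs $\zeta_1,\ldots,\zeta_j,\zeta'_1,\ldots,\zeta'_j$, all independently. Let $Z:=j^{-2}\sum_{i,i'}\zeta_i\zeta'_{i'}M(u_i,v_{i'})$ and $\|Z\|_m:=(\E Z^m)^{1/m}$. Then
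\[
\|M\|_{k,\pi}^2\le e^2\|Z\|_m\|M\|_{m,\pi}.
\]
\end{lemma}

\begin{proof}
For real numbers $t_1,\ldots,t_j$,
\begin{equation}
\label{eq:signs}
\E_\zeta\Bigl(\frac1j\sum_i\zeta_it_i\Bigr)^m\ge\frac{m!}{j^m(k!)^j}\prod_it_i^k\ge e^{-m}\prod_it_i^k.
\end{equation}
The first step keeps one term of the expansion, all of whose surviving terms have even exponents. The second step uses $m!\ge(m/e)^m$ and $k!\le k^k$. Put $\bar x:=j^{-1}\sum_i\zeta_ix_{u_i}$, and let $v\sim\pi$ be independent of it. Then
\[
\|M\|_{k,\pi}^m\le\E\prod_iM(u_i,v)^k\le e^m\langle\E\bar x^{\otimes m},\E x_v^{\otimes m}\rangle\le e^m\|Z\|_m^{m/2}\|M\|_{m,\pi}^{m/2}.
\]
The first step is Jensen's inequality in $v$. The second step applies Eq.~\eqref{eq:signs} with $t_i=M(u_i,v)$. The third step is Cauchy--Schwarz, since $Z$ is the inner product of two independent copies of $\bar x$. Raising to the power $2/m$ finishes the proof.
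\end{proof}

\subsection{A large gain from one round}
\label{sec:large_gain}

We now replace the constant in Lemma~\ref{lem:constant_gain} by any prescribed $L$, assuming that edges persist under reweighting.

\begin{lemma}[Large gain]
\label{lem:large_gain}
For every integer $K\ge1$ there is a constant $C$ with the following property. Let $L\ge2$ and $h\ge1$, and let $\ell\ge L^Ch^{1+1/K}$ be even. Let $\kappa$ be admissible on the support of $\mu$. If $d(\nu)\ge2^{-h}$ for every distribution $\nu\le e^\ell\mu$, then $\|\kappa\|_{\ell,\mu}\ge L$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Put $B:=4L^2$ and $\epsilon_t:=45B\,(225B)^{-2^{K-t}}$ for $-1\le t\le K$. These numbers increase with $t$, and they satisfy $\epsilon_t^2=45B\epsilon_{t-1}$ and $\epsilon_K=1/5$. Define
\[
A:=\lceil B^2/\epsilon_{-1}^2\rceil,\quad Q:=\lceil h^{1/K}\rceil,\quad k_t:=2AQ^t,\quad b_t:=2(K-t)Ak_K,\quad\theta:=\frac1{24Ab_{-1}}.
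\]
We have $A\le L^{O_K(1)}$ and $Q\le2h^{1/K}$. A sufficiently large $C$ therefore ensures that
\[
\ell\ge2L/\theta\ge8b_{-1}\qquad\text{and}\qquad\ell\ge4A^4Q^{K+1}.
\]

Suppose that $\|\kappa\|_{\ell,\mu}<L$, and take $\nu$, $x_u$, and $M$ from Lemma~\ref{lem:centering}. A \emph{signed vertex} is a pair $\sigma=(u,\zeta)$ with $\zeta=\pm1$. Call a distribution on vertices \emph{$b$-mild} if it is at most $e^b\nu$. Call a distribution on signed vertices $b$-mild if it is at most $e^b$ times the product of $\nu$ with a uniform sign. In that case, its vertex marginal is also $b$-mild.

\emph{Truncation.} Let $M':=M\cdot\mathbf1[|M|\le B]$ and $H((u,\zeta),(v,\zeta')):=\zeta\zeta'M'(u,v)$. If $u$ and $v$ are independent with $b_{-1}$-mild distributions, Lemma~\ref{lem:centering}-(b) gives
\begin{equation}
\label{eq:high_moment}
(\E|M(u,v)|^\ell)^{1/\ell}\le e^{2b_{-1}/\ell}L^2\le B/2.
\end{equation}
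For $1\le m\le\ell/A$, it follows that
\begin{equation}
\label{eq:truncation}
(\E|M(u,v)-M'(u,v)|^m)^{1/m}\le B2^{-\ell/m}\le B/A\le\epsilon_{-1}/2.
\end{equation}
The first step uses $|M-M'|^m\le B^{m-\ell}|M|^\ell$ and Eq.~\eqref{eq:high_moment}.

\emph{Claim: for $0\le t\le K$, every $b_t$-mild $\pi$ satisfies $\|M\|_{k_t,\pi}\le\epsilon_t$.}
We argue by induction on $t$. Write $k:=k_t$ and $\epsilon:=\epsilon_{t-1}$. Let $j:=2A^2$ if $t=0$, and $j:=AQ$ otherwise. Put $m:=jk$ and $\gamma:=k/(j\epsilon)$. In both cases, $m\le\ell/A$. We first show that independent signed vertices $\sigma,\sigma'$ with $b_{t-1}$-mild distributions satisfy
\begin{equation}
\label{eq:one_entry}
\E e^{\gamma H(\sigma,\sigma')}\le e^{3\gamma\epsilon}.
\end{equation}

Suppose that $t=0$. Split the law of $\sigma$ by sign into two measures $\phi_+$ and $\phi_-$ on vertices. Adding a suitable multiple of $\nu$ turns either of them into a $b_{-1}$-mild distribution. Since $\E_\nu x_u=0$, Lemma~\ref{lem:centering}-(c) gives $\|\sum_u\phi_\pm(u)x_u\|^2\le6\theta b_{-1}$. The same holds for $\sigma'$. Hence $\E\zeta\zeta'M(u,v)\le24\theta b_{-1}=1/A\le\epsilon/2$, and Eq.~\eqref{eq:truncation} gives $\E H\le\epsilon$. Here $\gamma=1/(A\epsilon)\le\epsilon/B^2$, so
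\[
\E e^{\gamma H}\le1+\gamma\epsilon+\gamma^2B^2\le1+2\gamma\epsilon\le e^{3\gamma\epsilon}.
\]
The first step uses $e^x\le1+x+x^2$ for $|x|\le1$.

Suppose that $t\ge1$. The induction hypothesis, Lemma~\ref{lem:tensor}-(b), and Markov's inequality give $\Pr[|H|>2\epsilon]\le2^{-k_{t-1}}$. Here $\gamma=k_{t-1}/(A\epsilon)$, so $\gamma B\le k_{t-1}/2$ and $\gamma\epsilon\ge2$. Therefore
\[
\E e^{\gamma H}\le e^{2\gamma\epsilon}+2^{-k_{t-1}}e^{\gamma B}\le e^{2\gamma\epsilon}+1\le e^{3\gamma\epsilon}.
\]
This proves Eq.~\eqref{eq:one_entry} in both cases.

Now let $\pi$ be $b_t$-mild. Let $\sigma_i=(u_i,\zeta_i)$ and $\sigma'_{i'}=(v_{i'},\zeta'_{i'})$ be the samples in Lemma~\ref{lem:symmetrization}. For $F\subseteq[j]^2$, put
\[
\Xi(F):=\E\exp\Bigl(\gamma\sum_{(i,i')\in F}H(\sigma_i,\sigma'_{i'})\Bigr).
\]
Let $(i,i')\notin F$. The ratio $\Xi(F\cup\{(i,i')\})/\Xi(F)$ is the mean of $e^{\gamma H(\sigma_i,\sigma'_{i'})}$ under the law reweighted by the exponential in $\Xi(F)$. Condition that law on the other $2j-2$ samples. No term of $F$ involves both $\sigma_i$ and $\sigma'_{i'}$, so these two become independent. Each has density at most $e^{2\gamma jB}$ with respect to its original law. Since
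\[
2\gamma jB=2kB/\epsilon\le2Ak_K=b_{t-1}-b_t,
\]
both conditional laws are $b_{t-1}$-mild. By Eq.~\eqref{eq:one_entry}, the ratio is at most $e^{3\gamma\epsilon}$.

Let $Z':=j^{-2}\sum_{i,i'}H(\sigma_i,\sigma'_{i'})$. Adding all $j^2$ pairs in turn, and using $\gamma j^2=m/\epsilon$, we obtain $\E e^{mZ'/\epsilon}\le e^{3m}$. Thus
\[
\E|Z'|^m\le(\epsilon/e)^m\,\E e^{m|Z'|/\epsilon}\le2(e^2\epsilon)^m.
\]
The first step uses $x\le e^{x-1}$, and the second step uses the symmetry of $Z'$. Minkowski's inequality and Eq.~\eqref{eq:truncation} now give $\|Z\|_m\le\sqrt2e^2\epsilon+\epsilon/2\le11\epsilon$. By Lemma~\ref{lem:symmetrization} and Eq.~\eqref{eq:high_moment},
\[
\|M\|_{k,\pi}^2\le e^2\cdot11\epsilon\cdot B/2\le45B\epsilon=\epsilon_t^2.
\]
This proves the claim.

\emph{Contradiction.} The claim with $t=K$ and $\pi=\nu$ gives $\|M\|_{k_K,\nu}\le1/5$. On the other hand, $d(\nu)\ge2^{-h}$ and $k_K\ge h$, so Lemma~\ref{lem:centering}-(a) gives $\|M\|_{k_K,\nu}\ge\frac12\cdot2^{-h/k_K}\ge1/4$.
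\end{proof}

\subsection{Completing the proof of the upper bound}
\label{sec:complete_upper}

It remains to iterate the two gain lemmas.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}, upper bounds]
\label{thm:upper}
For every $0<\epsilon<1/2$ there is $c>0$ such that, for all sufficiently large $N$ and all integers $r\ge1$,
\begin{enumerate}[label=(\alph*)]
\item $\gap_r(N)\le N/2^{\min\{r,\sqrt{\log N}\}/4}$;
\item $\gap_r(N)\le N/(\log N)^{cr}$ if $r\le(\log N)^{1/2-\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose $T$, $L$, and $\ell$ so that, with $h:=T+1$,
\begin{equation}
\label{eq:choice}
L^r>2^T\qquad\text{and}\qquad(T+2)\ell+h\le\log N.
\end{equation}
For (a), take $T:=\min\{r,\sqrt{\log N}\}/4$, $L:=\sqrt2$, and $\ell:=\lceil2h+2\rceil$. For (b), take $C$ from Lemma~\ref{lem:large_gain} with $K:=\lceil1/\epsilon\rceil$. Put $L:=(\log N)^{\epsilon/C}$ and $T:=\frac12r\log L$, and let $\ell$ be the least even integer with $\ell\ge L^Ch^{1+1/K}$. Then
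\[
(T+2)\ell+h\le(\log N)^{\epsilon+(1/2-\epsilon)(2+\epsilon)+o(1)}\le(\log N)^{1-\epsilon/2+o(1)}.
\]
Thus Eq.~\eqref{eq:choice} holds in both cases when $N$ is large.

It suffices to show that $\LS_r(G)/\alpha(G)\le2^{-T}N$. This is immediate if $\LS_r(G)<2^{-T}N$ or $\alpha(G)\ge2^T$, so suppose that neither holds. Then some $y\in P_r$ has $\|y\|_\ell\ge2^{-T}$.

Consider any $y\in P_k$ with $k\ge1$ and $\|y\|_\ell\ge2^{-T}$. The distribution $\mu$ in Lemma~\ref{lem:conditioning} satisfies $\mu(u)\le2^{T\ell}/N$. By Eq.~\eqref{eq:choice}, every distribution $\nu\le e^\ell\mu$ has $\max_u\nu(u)\le2^{-h}$. Lemma~\ref{lem:ms} then gives $d(\nu)\ge2^{-T}-2^{-h}=2^{-h}$. Hence $\|\kappa\|_{\ell,\mu}\ge L$, by Lemma~\ref{lem:constant_gain} in case (a) and by Lemma~\ref{lem:large_gain} in case (b). We obtain $y'\in P_{k-1}$ with $\|y'\|_\ell\ge L\|y\|_\ell$.

After $r$ steps we reach a point of $P_0$ with norm at least $L^r2^{-T}>1$. This is impossible because $P_0\subseteq[0,1]^V$. Part (b) follows with $c:=\epsilon/(2C)$.
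\end{proof}

\subsection{Limitations of the Results}
\label{sec:limitation}

The Lasserre hierarchy refines $\LS_+$~\cite{lau03}, so Theorem~\ref{thm:upper} also bounds its integrality gap, after shifting the level by one. Theorem~\ref{thm:lower} does not transfer in this way. Sum-of-squares proofs are known to be strong on Frankl--R\"odl graphs~\cite{kotz14}, and we do not expect our instances to fool them. For polylogarithmically many Lasserre levels, the factor $\sqrt{\log\log N}$ between~\cite{s26} and~\cite{t09} remains open. It also remains open for the semidefinite Sherali--Adams hierarchy, because the closure argument depends on the order of conditioning.

Within $\LS_+$, our two exponents differ by a factor of at most $O(\log\log N)$ in the window between the two ranges of Theorem~\ref{thm:informal}. Finally, Theorem~\ref{thm:upper}-(b) concerns the value of the relaxation. Its proof uses the extremal distribution in Lemma~\ref{lem:centering}, and we do not derive a rounding algorithm from it.

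\end{document}
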